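\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newcommand\ii{\mathrm i}
\newcommand\e{\mathrm e}
\newcommand\ep{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\Pick{\mathcal P}
\DeclareMathOperator{\im}{Im}

\title{Boundary Nevanlinna-Pick interpolation via the barycentric formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sarason's criterion for boundary Nevanlinna-Pick interpolation, with its degree bound and its condition for uniqueness, is proved directly and without induction. When the Pick matrix is singular, the only possible solution is the barycentric quotient formed from a null vector. When it is positive definite, subtraction of one simple pole makes it singular. The recursive parametrization of Agler and Young follows in a few more lines.
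\end{abstract}

\section{Introduction}\label{intro}
This paper gives a short answer to the question of when a function in the Pick class can take prescribed real values, with prescribed derivatives, at finitely many real points. R. Nevanlinna \cite{Nev} treated the problem recursively in 1922. In 1998 D. Sarason \cite{S} showed that it has a solution precisely when the associated Pick matrix is positive definite or minimally positive.

Sarason's argument passes through a moment problem on the circle. J. Agler and N. J. Young \cite{AY} found an elementary proof based on the reduction method of Julia and Nevanlinna. It requires an extension of the problem to infinite target values, a case-by-case identification of reduction with Schur complementation, and two inductions. Both proofs begin by solving a relaxed problem, in which the derivatives are only bounded above.

None of these steps is needed here, because we write the solution down. A null vector of the Pick matrix gives a rational function, and two one-line identities for this function show that it lies in the Pick class, that it interpolates, and that minimal positivity is necessary. Beyond basic function theory we use only the easy half of Pick's theorem, whose proof is included.

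The ingredients have a long history. Rational interpolation by means of matrices of divided differences goes back to K. L\"owner \cite{L}; see also \cite{Don}. The barycentric formula with weights in the null space of such a matrix is found in the work of V. Belevitch \cite{Bel} and of A. C. Antoulas and B. D. O. Anderson \cite{AA}. It has recently been applied to the approximation of Pick functions \cite{DY}. Bordering the Pick matrix with a variable point is the standard way to prove uniqueness in Pick's theorem \cite{AM}, and underlies Potapov's method of matrix inequalities. Other solvability criteria appear in \cite{Don,Geo}, and general theories in \cite{BGR,BK}.

The closest earlier arguments that we know are those of Agler, Z. A. Lykova and Young \cite[Section 3]{ALY} and V. Bolotnikov \cite{Bol}, both set in the disc. The first paper treats a positive definite Pick matrix by adjoining a node so as to obtain a null vector with non-zero entries. Our last step is a variant of this idea, and of the extraction of a maximal point mass in moment theory \cite{Akh}. The second paper uses an identity of the same type as (\ref{id2}) below, for an invertible Pick matrix. Both quote the singular case as a known theorem. What we offer as new is the assembly of these classical tools into a complete proof of a few paragraphs, in which the singular case comes first and necessity is read off from the formula that gives sufficiency.

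Section \ref{statements} contains the statements. Section \ref{positivity} has two lemmas on positivity, and Section \ref{bary} the two identities. After two examples in Section \ref{examples}, we prove the criterion in Section \ref{criterion}. In Section \ref{param} we deduce the parametrization of \cite{AY} from it.

\section{The problem and the two theorems}\label{statements}
Let $\Pi$ be the open upper half plane. The {\em Pick class} $\Pick$ consists of the analytic functions $f$ on $\Pi$ with $\im f\geq 0$.

\medskip
\noindent{\bf Problem $\partial NP\Pick$:} {\em For distinct real points $x_1,\dots,x_n$ and real numbers $w_1,\dots,w_n$, $v_1,\dots,v_n$, find $f\in\Pick$, analytic at every $x_j$, such that}
\[
f(x_j)=w_j,\qquad f'(x_j)=v_j\qquad (1\leq j\leq n).
\]
It is customary to assume $v_j\geq0$, but we have no need to do so. The {\em Pick matrix} is the real symmetric matrix $M=[m_{ij}]$ determined by
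\begin{equation}\label{defM}
m_{ii}=v_i,\qquad (x_j-x_i)\,m_{ij}=w_j-w_i\qquad(1\leq i,j\leq n).
\end{equation}
We write $M\geq0$, and call $M$ {\em positive}, when $M$ is positive semidefinite. A positive $M$ is {\em minimally positive} if the only diagonal matrix $D$ with $M\geq D\geq 0$ is $D=0$. The main theorem is Sarason's, in the form stated in \cite[Theorem 2.1]{AY}.

\begin{theorem}\label{main}
Let $M$ be the Pick matrix of Problem $\partial NP\Pick$.
\begin{enumerate}
\item[\rm(1)] A solution exists if and only if $M$ is positive definite or minimally positive.
\item[\rm(2)] If a solution exists, then some solution is a real rational function of degree at most the rank of $M$.
\item[\rm(3)] There is exactly one solution if and only if $M$ is minimally positive.
\end{enumerate}
\end{theorem}

For the second theorem, put $\mu_s(w)=-1/(w-s)$ for $s\in\R$, and $\mu_\infty(w)=w$. The {\em augmentation} of $g\in\Pick$ at $x\in\R$ by $s\in\R\cup\{\infty\}$ and $t>0$ is the function $f$ defined by
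\[
\mu_s(f(z))=g(z)-\frac{1}{t(z-x)}.
\]
The following is Nevanlinna's parametrization, as corrected in \cite[Theorem 2.2]{AY}.

\begin{theorem}\label{second}
Let $M$ be positive definite. Then the recursion {\rm(\ref{rec1})--(\ref{rec3})} below defines $s_j,y_j\in\R\cup\{\infty\}$ and $t_j>0$ for $1\leq j\leq n$. The solutions of Problem $\partial NP\Pick$ are exactly the functions $f_1$ obtained as follows. Choose $f_{n+1}\in\Pick$, meromorphic at every $x_j$, with $f_{n+1}(x_j)\neq y_j$ for all $j$. For $k=n,\dots,1$ let $f_k$ be the augmentation of $f_{k+1}$ at $x_k$ by $s_k,t_k$.
\end{theorem}

Throughout, a {\em null vector} of $M$ is a non-zero $c\in\R^n$ with $Mc=0$, and $e_1,\dots,e_n$ is the standard basis of $\R^n$.

\section{Positivity}\label{positivity}
We recall the easy half of Pick's theorem \cite{P}: {\em if $f\in\Pick$ and
\[
K(z,\zeta)=\frac{f(z)-\overline{f(\zeta)}}{z-\bar\zeta},
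\]
then $[K(z_i,z_j)]\geq0$ for any finitely many points $z_i\in\Pi$.} Here is the usual proof. If $g$ is analytic on the closed unit disc and $|a|,|b|<1$, Cauchy's formula and its conjugate give
\[
\frac{g(a)-\overline{g(b)}}{2\ii(1-a\bar b)}
=\frac1{2\pi}\int_0^{2\pi}\frac{\im g(\e^{\ii\theta})\,d\theta}{(1-a\e^{-\ii\theta})(1-\bar b\e^{\ii\theta})},
\]
which is a positive kernel when $\im g\geq0$. Take $g(a)=f\big(\ii\frac{1+ra}{1-ra}\big)$, let $r\uparrow1$, and put $a=\frac{z-\ii}{z+\ii}$, $b=\frac{\zeta-\ii}{\zeta+\ii}$. The left side becomes $\frac14(z+\ii)K(z,\zeta)\overline{(\zeta+\ii)}$, so $K$ is positive.

\begin{lemma}\label{pick}
Let $f$ solve Problem $\partial NP\Pick$, and let $u(z)$ be the column with entries $(f(z)-w_j)/(z-x_j)$. Then $M\geq0$ and
\begin{equation}\label{ineq}
|c^Tu(z)|^2\leq (c^TMc)\,\frac{\im f(z)}{\im z}\qquad(c\in\R^n,\ z\in\Pi).
\end{equation}
\end{lemma}

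\begin{proof}
Form the matrix of $K$ at the points $x_1+\ii\ep,\dots,x_n+\ii\ep,z$. Since
\begin{equation}\label{weak}
f(x_j+\ii\ep)=w_j+\ii\ep v_j+o(\ep)\qquad(\ep\downarrow0),
\end{equation}
this positive matrix tends to
\[
\begin{bmatrix}M&\overline{u(z)}\\ u(z)^T&\im f(z)/\im z\end{bmatrix}.
\]
The limit is therefore positive, and (\ref{ineq}) is its Cauchy-Schwarz inequality for the vectors $(c,0)$ and $(0,1)$.
\end{proof}

\begin{lemma}\label{linalg}
Let $M$ be a real positive matrix.
\begin{enumerate}
\item[\rm(1)] If $b\in\R^n$ and $a=Mb\neq0$, then $\tau=1/(b^TMb)$ is a positive number, and $M-\tau aa^T$ is positive and has $b$ as a null vector.
\item[\rm(2)] The following are equivalent: {\rm(i)} $M$ is minimally positive; {\rm(ii)} each column of $M$ is a linear combination of the others; {\rm(iii)} $M$ has a null vector with no zero entry.
\end{enumerate}
\end{lemma}

\begin{proof}
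(1) By Cauchy-Schwarz, $(a^T\xi)^2\leq(b^TMb)(\xi^TM\xi)$ for all $\xi\in\R^n$. Hence $b^TMb>0$ and $M\geq\tau aa^T$. Also $\tau a^Tb=1$, so $(M-\tau aa^T)b=0$.

(2) If (ii) fails for the $i$th column, then $c_i=0$ for all $c\in\ker M$. Thus $e_i$ is in the range of $M$, part (1) gives $M\geq\tau e_ie_i^T$, and (i) fails. If (ii) holds, then $\ker M$ lies in no coordinate hyperplane. It therefore does not lie in their union, which is (iii). Finally, if $c$ is as in (iii) and $M\geq D\geq0$ with $D$ diagonal, then $c^TDc=0$, and so $D=0$.
\end{proof}

\section{Barycentric interpolation in the Pick class}\label{bary}
Let $c$ be a null vector of the Pick matrix $M$. Define
\[
q(z)=\sum_j\frac{c_j}{z-x_j},\qquad
\ell_j(z)=\frac{c_j}{(z-x_j)q(z)},\qquad
f_c(z)=\sum_jw_j\ell_j(z).
\]
The rational function $q$ is not identically zero, since its residues are the $c_j$. The column $\ell=(\ell_j)$ has two properties: its entries sum to $1$, and $\big((z-x_j)\ell_j(z)\big)_j$ is a multiple of $c$. The second property gives
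\[
\sum_j m_{ij}\,x_j\,\ell_j(z)=z\sum_j m_{ij}\,\ell_j(z)\qquad(1\leq i\leq n).
\]
In such a sum, then, $x_j$ may be replaced by $z$. Since $M$ is real and symmetric, $x_i$ may likewise be replaced by $\bar z$ in a sum against $m_{ij}\bar\ell_i$. With (\ref{defM}) we obtain, away from the nodes and the zeros of $q$,
\begin{align}
f_c-w_i&=\sum_j(w_j-w_i)\ell_j=\sum_jm_{ij}(x_j-x_i)\ell_j=(z-x_i)(M\ell)_i,\label{id1}\\
f_c-\overline{f_c}&=\sum_{i,j}(w_j-w_i)\bar\ell_i\ell_j=\sum_{i,j}m_{ij}(x_j-x_i)\bar\ell_i\ell_j=(z-\bar z)\,\ell^*M\ell.\label{id2}
\end{align}

\begin{proposition}\label{fc}
Let $M\geq0$, and let $c$ be a null vector of $M$ with exactly $N$ non-zero entries.
\begin{enumerate}
\item[\rm(1)] $f_c$ belongs to $\Pick$ and is real rational of degree at most $N-1$.
\item[\rm(2)] If $c_i\neq0$ then $f_c$ is analytic at $x_i$, with $f_c(x_i)=w_i$ and $f_c'(x_i)=v_i$.
\item[\rm(3)] Every solution of Problem $\partial NP\Pick$ equals $f_c$.
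\end{enumerate}
\end{proposition}

\begin{proof}
(1) Clearing denominators expresses $f_c$ as a quotient of real polynomials of degree at most $N-1$. By (\ref{id2}), $\im f_c\geq0$ at all but finitely many points of $\Pi$. This rules out poles in $\Pi$, because near a pole a function takes every sufficiently large value.

(2) As $z\to x_i$ we have $(z-x_i)q(z)\to c_i\neq0$, so $\ell(z)\to e_i$. By (\ref{id1}), $(f_c(z)-w_i)/(z-x_i)\to m_{ii}=v_i$.

(3) For a solution $f$, inequality (\ref{ineq}) gives $c^Tu=0$ on $\Pi$. Since $c^Tu=q\,(f-f_c)$, we have $f=f_c$.
\end{proof}

\section{Two examples}\label{examples}
The data in this section come from \cite[Sections 4 and 6]{AY}. First let the nodes and the target values both be $-1,0,1$, and let the derivatives be $1,v,1$. Whatever the value of $v$, the vector $c=(1,0,-1)^T$ is a null vector of $M$, and $f_c(z)=z$. So the problem is solvable only for $v=1$, although $M\geq0$ for all $v\geq1$. The value $v=1$ is the only one for which the middle column of $M$ is a combination of the other two.

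Next, ask that $f(0)=0$, $f(1)=1$ and $f'(0)=f'(1)=2$, so that $M$ is positive definite. Subtract the values and derivatives of the Pick function $1/(4-8z)$. The new Pick matrix has all entries equal to $\frac32$, and its null vector $(1,-1)^T$ yields the function $\frac32z-\frac14$. Hence
\[
f(z)=\frac{3z}2-\frac14+\frac1{4-8z}
\]
is a solution.

\section{Sarason's criterion}\label{criterion}
\begin{proof}[Proof of Theorem \ref{main}]
The theorem is contained in the following three assertions.

\medskip
\noindent{\em {\rm(a)} If $M$ is minimally positive, of rank $r$, then there is exactly one solution, and it is real rational of degree at most $r$.}

By Lemma \ref{linalg}(2), $M$ has a null vector $c$ with no zero entry. By Proposition \ref{fc}, $f_c$ is a solution and there is no other. Since $r<n$ and any $r+1$ columns of $M$ are dependent, there is also a null vector $d$ with at most $r+1$ non-zero entries. By the same proposition the solution equals $f_d$, which has degree at most $r$.

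\medskip
\noindent{\em {\rm(b)} If there is a solution $f$ and $M$ is not positive definite, then $M$ is minimally positive.}

By Lemma \ref{pick}, $M\geq0$. Hence $M$ has a null vector $c$, and $f=f_c$. By Lemma \ref{linalg}(2) it suffices to show, for each $i$, that the $i$th column of $M$ lies in the span of the others. If $c_i\neq0$ this follows from $Mc=0$. If $c_i=0$ then $\ell_i=0$. Now (\ref{id1}) says that the column $u(z)$ of Lemma \ref{pick} equals $M\ell(z)$, so $u(x_i+\ii\ep)$ lies in the span of the other columns for small $\ep>0$. As $\ep\downarrow0$ this vector tends to the $i$th column of $M$, by (\ref{weak}), and the span is closed.

\medskip
\noindent{\em {\rm(c)} If $M$ is positive definite, then there are infinitely many real rational solutions of degree at most $n$.}

For real $s$ distinct from the nodes, put $a_j=1/(s-x_j)$ and $b=M^{-1}a$. The values and derivatives of $1/(s-z)$ at the nodes are $a_j$ and $a_j^2$, and their Pick matrix is $aa^T$. Each entry of $b$ is a non-zero rational function of $s$, since its residues form a row of $M^{-1}$. So for all but finitely many $s$, no entry of $b$ vanishes.

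Fix such an $s$. By Lemma \ref{linalg}(1) there is $\tau>0$ for which $M-\tau aa^T$ is positive and has the null vector $b$. This is the Pick matrix of the data $w_j-\tau a_j$, $v_j-\tau a_j^2$. By Proposition \ref{fc}, these data are interpolated by a real rational $g\in\Pick$ of degree at most $n-1$. Therefore
\[
f(z)=g(z)+\frac{\tau}{s-z}
\]
solves the original problem and has degree at most $n$. Since $\im f(s+\ii\ep)\geq\tau/\ep$, it has a pole at $s$. A rational function has only finitely many poles, so as $s$ varies we obtain infinitely many different solutions.
\end{proof}

\begin{note}
{\em Solutions in the weak sense.} The only boundary property of a given solution used above is (\ref{weak}). Theorem \ref{main} is therefore also proved when the interpolation conditions refer, as in \cite{S}, to non-tangential limits and angular derivatives.
\end{note}

\section{The set of all solutions}\label{param}
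The method of this section is that of Julia \cite{J}, Nevanlinna \cite{Nev} and Agler and Young. The saving is that Theorem \ref{main} now ensures that the recursion never breaks down, so no Schur complements have to be computed.

Start from $w^1_j=w_j$ and $v^1_j=v_j$. For $k=1,\dots,n$ put
\begin{equation}\label{rec1}
s_k=w^k_k,\quad t_k=v^k_k,\quad \rho_k(z)=\frac1{t_k(z-x_k)},\quad T_k(z,w)=\mu_{s_k}(w)+\rho_k(z),
\end{equation}
\begin{equation}\label{rec2}
w^{k+1}_j=T_k(x_j,w^k_j)\ \ (j>k),\qquad y^{k+1}_j=T_k(x_j,y^k_j)\ \ (j<k),\qquad y^{k+1}_k=\infty,
\end{equation}
and, for $j>k$,
\begin{equation}\label{rec3}
v^{k+1}_j=\begin{cases}
v^k_j&\text{if }w^k_j=s_k,\\
v^k_j+\rho_k'(x_j)&\text{if exactly one of }w^k_j,s_k\text{ is }\infty,\\
v^k_j/(w^k_j-s_k)^2+\rho_k'(x_j)&\text{otherwise.}
\end{cases}
\end{equation}
Finally let $y_j=y^{n+1}_j$. These are the quantities of \cite[Lemma 7.1]{AY}.

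If $f$ is meromorphic at $x$, let its {\em slope} at $x$ be $f'(x)$ when $f(x)$ is finite and $(-1/f)'(x)$ when $f(x)=\infty$. Let $E_k$ be the set of those $f\in\Pick$, meromorphic at all the nodes, that have value $w^k_j$ and slope $v^k_j$ at $x_j$ for $j\geq k$ and satisfy $f(x_j)\neq y^k_j$ for $j<k$. Thus $E_1$ is the solution set, and $E_{n+1}$ is the set of parameters in Theorem \ref{second}.

\begin{proof}[Proof of Theorem \ref{second}]
By assertion (c) of Section \ref{criterion}, $E_1$ is infinite. It therefore suffices to show that, if $k\leq n$ and $E_k$ is infinite, then $t_k>0$ and augmentation at $x_k$ by $s_k,t_k$ maps $E_{k+1}$ bijectively onto $E_k$.

Take $f\in E_k$ other than the constant $s_k$. Put $h=f-s_k$ if $s_k\in\R$ and $h=-1/f$ if $s_k=\infty$, so that $\mu_{s_k}\circ f=-1/h$. Then $h$ is a non-constant member of $\Pick$ with $h(x_k)=0$ and $h'(x_k)=t_k$. Lemma \ref{pick}, with one node, gives $t_k\geq0$ and Julia's inequality
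\[
\frac{|h(z)|^2}{|z-x_k|^2}\leq t_k\,\frac{\im h(z)}{\im z}\qquad(z\in\Pi).
\]
Hence $t_k>0$, and in particular $E_k$ contains no constant. The inequality now says that $g=-1/h+\rho_k$ has non-negative imaginary part. The two poles at $x_k$ cancel, so $g\in\Pick$ and $g$ is analytic at $x_k$.

Conversely, if $g\in\Pick$ is analytic at $x_k$, then $g-\rho_k$ maps $\Pi$ into $\Pi$ and has a simple pole of residue $-1/t_k$ at $x_k$. So the augmentation of $g$ lies in $\Pick$ and has value $s_k$ and slope $t_k$ at $x_k$. Thus the invertible relation $g(z)=T_k(z,f(z))$ matches the conditions at $x_k$ for $f\in E_k$ and for $g\in E_{k+1}$.

At any other node $x_j$, the function $\rho_k$ is analytic and $T_k(x_j,\cdot)$ is a bijection of the Riemann sphere. Hence $f$ is meromorphic there exactly when $g$ is, and the conditions on values correspond by (\ref{rec2}). It remains to compare slopes when $j>k$ and $f(x_j)=w^k_j$. Composition with $\mu_{s_k}$ divides the slope by $(w^k_j-s_k)^2$ if $w^k_j$ and $s_k$ are finite and distinct, and otherwise leaves it unchanged. Addition of $\rho_k$ then adds $\rho_k'(x_j)$ to the slope, except at a pole, where it has no effect. The result is the invertible affine map (\ref{rec3}). So $f\in E_k$ if and only if $g\in E_{k+1}$.
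\end{proof}

\end{document}
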